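\documentclass[letterpaper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corl}[thm]{Corollary}
\newtheorem{example}[thm]{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathbf i}
\newcommand{\ess}{\sigma_{\rm ess}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title[The form spectrum in nonnegative curvature]{The spectrum of the Laplacian on forms over manifolds of nonnegative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 58J50; Secondary: 53C20, 53C23}
\keywords{essential spectrum, Hodge Laplacian, nonnegative curvature}

\begin{abstract}
We prove that the essential spectrum of the Laplacian on $k$-forms over an open manifold of nonnegative sectional curvature always contains a half-line. It is equal to a half-line when the manifold is noncollapsed or its curvature operator is bounded below. In contrast, for each $n\geq4$ we construct a noncollapsed $n$-manifold of positive Ricci curvature whose essential spectrum is disconnected for all $2\leq k\leq n-2$. This disproves a conjecture of Charalambous and Lu in every degree in which it was open.
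\end{abstract}
\maketitle

\section{Introduction}

Let $M^n$ be a complete, connected, noncompact Riemannian manifold, and let $\Delta=dd^*+d^*d$ be its Hodge Laplacian, with quadratic form $Q(u)=\|du\|^2+\|d^*u\|^2$. We write $\sigma(k,M)$ for the spectrum of $\Delta$ on $L^2$ forms of degree $k$, and $\lambda_o(k,M)$ for its bottom. Removing the isolated eigenvalues of finite multiplicity leaves the essential spectrum $\ess(k,M)$.

Charalambous and Lu proved that $\sigma(k,M)=\ess(k,M)=[\alpha,\infty)$ when $M$ is flat \cite{CL1}. They later showed that $\ess(k,M)$ is empty or a half-line when the curvature tensor tends to zero at infinity \cite{CL2}. Our first result requires neither decay of the curvature nor an upper bound for it.

\begin{thm}\label{main1}
Let $M^n$ be a complete noncompact manifold of nonnegative sectional curvature, and let $0\leq k\leq n$. Then $\ess(k,M)$ contains a half-line. Moreover,
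\[
\ess(k,M)=[\alpha,\infty)
\]
for some $\alpha\geq0$, as soon as one of the following holds:
\begin{enumerate}
\item $M$ is noncollapsed, that is, $\inf_x\Vol B_x(1)>0$;
\item the curvature operator of $M$ is bounded below by some constant;
\item $k\leq2$.
\end{enumerate}
\end{thm}

Thus no further hypothesis is needed for manifolds with nonnegative curvature operator nor, by duality, for orientable manifolds of dimension at most five. The equality $\sigma=\ess$ of the flat case fails in this generality (Example \ref{ex}). We do not know whether conditions (1)--(3) can be dropped altogether. For orientable manifolds the first case we leave undecided is $n=6$, $k=3$.

It was conjectured in \cite[Section 1]{CL2} that $\ess(k,M)$ is empty or a half-line whenever the Ricci curvature is asymptotically nonnegative. For orientable $M$ and $k\in\{0,1,n-1,n\}$ this is proved there. Our second result shows that the conjecture is false in all the remaining degrees. It also shows that sectional curvature cannot be replaced by Ricci curvature in Theorem \ref{main1}.

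\begin{thm}\label{main2}
For every $n\geq4$ there is a complete, orientable, noncollapsed manifold $M^n$ with $\Ric>0$ and linear volume growth such that $\ess(k,M)$ is disconnected for all $2\leq k\leq n-2$. More precisely, $0$ is an isolated point of $\ess(k,M)$, and it is not the only point.
\end{thm}

As in \cite{CL1}, the half-line comes from product spaces that describe $M$ at infinity. Here these are singular Alexandrov spaces $\R\times Y$, and the main difficulty is to pass the spectrum to the limit, since a lower bound on sectional curvature gives no lower bound on the Weitzenb\"ock tensor. In Section \ref{S3} we replace the Bochner method by a homotopy formula whose constants come from local contractibility. It is inspired by Semmes' derivation of the Poincar\'e inequality for functions from the same property \cite{Se}, and it uses the classical constructions of Weil and Whitney. In Section \ref{S4} we deduce that the Hodge Laplacians of a noncollapsing sequence converge to Lott's Laplacian \cite{Lo} on the limit. We also obtain a uniform spectral gap for closed manifolds (Corollary \ref{gap}). Colbois and Courtois proved such a gap under two-sided curvature bounds \cite{CoCo}; see \cite{HM} for the problem of weakening that assumption. Theorem \ref{main1} is proved in Section \ref{S5}.

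Theorem \ref{main2} is proved in Section \ref{S6}, independently of the rest of the paper. Manifolds with $\Ric>0$, bounded diameter growth and infinite topological type were first constructed by Menguy \cite{Me}, using the necks of Perelman \cite{Pe}. We attach the same necks to the cone points of an explicit convex hypersurface, which gives us enough control of the metric to prove a spectral gap. The principle that a very small connected summand hardly affects the positive spectrum appears, for closed manifolds, in the work of Ann\'e and Takahashi \cite{AT}.

\section{The Spectrum of a Product Alexandrov Space}\label{S2}

Let $Z$ be an $n$-dimensional Alexandrov space which is a limit of $n$-manifolds with $\sec\geq-1$, endowed with its Hausdorff measure. Lipschitz functions on $Z$ have differentials almost everywhere, in $n$-dimensional Euclidean cotangent spaces. Following \cite{Lo}, we consider the finite sums of forms
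\begin{equation}\label{lip}
f_0\,df_1\wedge\cdots\wedge df_k,
\end{equation}
where the $f_j$ are Lipschitz with compact support. Their $L^2$ closure $L^2\Lambda^k(Z)$ is nonzero for $0\leq k\leq n$. The exterior derivative on these sums is well defined and closable, as we will check in Section \ref{S4}. We denote its closure by $d$, and define $d^*$, $Q$ and $\Delta$ as on a manifold. Forms have complex coefficients, and $\I=\sqrt{-1}$.

\begin{lem}\label{product}
If $Z=\R\times Y$ isometrically, then $\sigma(k,Z)=[\lambda_o(k,Z),\infty)$ for $0\leq k\leq n$.
\end{lem}

\begin{proof}
Let $b$ be the coordinate on $\R$, and let $\iota$ be contraction with $db$. Translations act by a unitary group $T_s$ that commutes with $d$, and hence with $\Delta$. For a compactly supported Lipschitz $f$, the forms $dT_sf$ have constant norm and tend weakly to $df$ as $s\to0$, so they converge strongly. Hence $T_s$ is strongly continuous, and $T_s=e^{\I sP}$ with $P$ self-adjoint.

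Convolving the $f_j$ in \eqref{lip} in the variable $b$, we obtain a core for $d$ on which Cartan's formula $\I Pu=\iota du+d\iota u$ holds. By approximation,
\[
(\iota du,u)+(\iota u,d^*u)=\I(Pu,u)\qquad\text{for } u\in\Dom Q\cap\Dom P.
\]
For $\xi\in\R$, conjugation by $e^{\I\xi b}$ turns $d$ and $d^*$ into $d+\I\xi\,db\wedge$ and $d^*-\I\xi\iota$. Therefore
\[
Q(e^{\I\xi b}u)=Q(u)+2\xi(Pu,u)+\xi^2\|u\|^2.
\]
Since $\Dom Q\cap\Dom P$ is a core for $Q$, polarization gives
\[
e^{-\I\xi b}\Delta e^{\I\xi b}=\Delta+2\xi P+\xi^2\qquad\text{on }\Dom\Delta\cap\Dom P.
\]
If $(\mu,\lambda)$ lies in the joint spectrum of $(P,\Delta)$ on $k$-forms, it follows that $\lambda+2\xi\mu+\xi^2\in\sigma(k,Z)$ for all $\xi$. Hence $[\lambda,\infty)\subset\sigma(k,Z)$. Such $\lambda$ are dense in $\sigma(k,Z)$, and the lemma follows.
\end{proof}

The next example explains why Theorem \ref{main1} concerns only the essential spectrum.

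\begin{example}\label{ex}
Give $\R^2$ a rotationally symmetric metric of nonnegative curvature with a cylindrical end. Let $M=(S^3\times\R^2)/S^1$, where $S^1$ acts by the Hopf action and by rotations. Then $\sec\geq0$ by O'Neill's formula. The end of $M$ is a cylinder over a Berger sphere, which has no harmonic forms of degree $1$ or $2$, so $0\notin\ess(2,M)$. However, $H^2_c(M)\to H^2(M)$ is nonzero, so $M$ carries a nonzero $L^2$ harmonic $2$-form and $0\in\sigma(2,M)$.
\end{example}

\section{A Homotopy Formula on Noncollapsed Manifolds}\label{S3}

The only geometric property we need, beyond a Ricci bound, goes back to Grove and Petersen \cite{GP}.

\begin{lem}\label{llc}
Given $n$ and $v>0$, there are $r_0>0$ and $L\geq1$ with the following property. If $M^n$ is complete, $\sec\geq-1$ and $\Vol B_x(1)\geq v$, then $B_x(r)$ is contractible in $B_x(Lr)$ for all $r\leq r_0$.
\end{lem}

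\begin{proof}
Otherwise there are $x_i\in M_i$ and $r_i\leq i^{-2}$ such that $B_{x_i}(r_i)$ is not contractible in $B_{x_i}(ir_i)$. A subsequence of $(r_i^{-1}M_i,x_i)$ converges to a nonnegatively curved space with Euclidean volume growth, whose asymptotic cone $(X,o)$ is $n$-dimensional. Choose $s_i$ with $s_i/r_i\to\infty$ so slowly that $s_i/(ir_i)\to0$ and $(s_i^{-1}M_i,x_i)\to(X,o)$. By Perelman's stability theorem \cite{Ka}, the approximation maps can be taken to be open embeddings on the contractible ball $B_o(2)$. For large $i$ the image contains $B_{x_i}(s_i)$ and lies in $B_{x_i}(3s_i)$, which is a contradiction.
\end{proof}

For the rest of this section $M^n$ is complete, possibly compact, with $\sec\geq-1$ and $\Vol B_p(1)\geq v$. We fix $R>0$. Unless otherwise indicated, constants depend only on $n,v,R$. By volume comparison, Lemma \ref{llc} holds uniformly on $B_p(R+3)$.

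A \emph{$j$-cochain} is a real function $c$ on the ordered $(j+1)$-tuples of points of $M$ whose diameter is less than some $s>0$. Its coboundary is
\[
\delta c(x_0,\dots,x_{j+1})=\sum_l(-1)^lc(x_0,\dots,\widehat{x_l},\dots,x_{j+1}).
\]
Evaluation at vertices turns $c$ into a singular cochain $V^*c$ on the simplices of diameter less than $s$, and these simplices compute singular cohomology. For an $n$-cocycle with bounded support, $\int c$ denotes its value on the fundamental class. If $M$ is not orientable, cochains take values in the orientation line bundle. This bundle is trivial over small balls by Lemma \ref{llc}, so nothing below is affected.

We say that $c$ is \emph{supported} in a set if it vanishes on all tuples not contained in that set. We call $c$ \emph{$A$-controlled at $(x,t)$} if it is defined on tuples of diameter less than $t/A$, is supported in $B_x(At)$, and satisfies $|c|\leq A$.

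\begin{lem}\label{cochain}
Let $x\in B_p(R+2)$.
\begin{enumerate}
\item For every $A\geq1$ there is an $A'\geq A$ such that the following holds for $t\leq1/A'$. Let $c$ be a $j$-cocycle which is $A$-controlled at $(x,t)$, where $0\leq j\leq n$, and assume $\int c=0$ if $j=n$. Then $c=\delta b$ on tuples of diameter less than $t/A'$, where $b$ is $A'$-controlled at $(x,t)$. For $j=0$ this means $c=0$.
\item There is an $A_0$ such that for $t\leq1/A_0$ some $n$-cocycle $c$ with $\int c=1$ is $A_0$-controlled at $(x,t)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $s$ be small. By Lemma \ref{llc} and induction on dimension, we can assign to each tuple of at most $n+2$ points of $B_x(1)$, of diameter less than $s$, a singular simplex with these vertices and of diameter at most $Cs$, compatibly with faces. This gives a cochain map $T^*$ with $T^*V^*c=c$. We also fix a maximal $s/10$-separated set $E\subset M$ and a map $\pi:M\to E$ that moves points by at most $s/10$. On tuples of diameter less than $s/2$, any $j$-cocycle satisfies $\pi^*c-c=\delta c'$, where
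\begin{equation}\label{prism}
c'(x_0,\dots,x_{j-1})=\sum_l(-1)^lc(x_0,\dots,x_l,\pi x_l,\dots,\pi x_{j-1}).
\end{equation}

(1) Let $B=B_x(2At)$ and $B'=B_x(2LAt)$. By Poincar\'e duality, the map $H^j_c(B)\to H_c^j(B')$ is the map $H_{n-j}(B)\to H_{n-j}(B')$, which vanishes for $j<n$. Thus in all cases $V^*c$ is trivial in $H^j_c(B')$. Hence $V^*c=\delta\beta$, where $\beta$ vanishes on simplices that miss $B'$. Take $s=t/(2CA)$. On tuples of diameter less than $s$ we get $c=\delta T^*\beta$, and $T^*\beta$ is supported in $B''=B_x(3LAt)$.

We have no bound on $T^*\beta$. However, we now know that the equation $\delta b_E=c$ on tuples of $E$ of diameter less than $s$, with $b_E$ supported in $B''$, is solvable. This is a linear system with integer coefficients. By volume doubling, its size and its coefficients are bounded in terms of $A$. Only finitely many matrices can occur, so some solution satisfies $\sup|b_E|\leq C(A)\sup|c|$. We take $b=\pi^*b_E-c'$.

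(2) Let $\gamma$ be an integral singular cocycle that represents the generator of $H^n(M,M\setminus\{x\})$, and take $s=t/(2C)$. Then $T^*\gamma$ is supported in $B_x(t)$. By Lemma \ref{llc} and induction on dimension, replacing each small simplex by the chosen simplex with the same vertices is chain homotopic to the identity through small chains. Hence $\int T^*\gamma=1$, and by \eqref{prism} also $\int\pi^*T^*\gamma=1$.

The $n$-cocycles on $E$ supported in $B_x(t)$ form the kernel of one of finitely many integer matrices. They therefore have a basis of uniformly bounded integral cocycles. For some basis element $e$, the integer $\int\pi^*e$ is nonzero. We divide $\pi^*e$ by this integer.
\end{proof}

For each $l\geq0$ choose a maximal $2^{-l}$-separated set $\{x_a\}$ in $M$, and a smooth partition of unity $\{\chi_a\}$ subordinate to the balls $B_{x_a}(2^{1-l})$. Using the cut-off functions of \cite{CC}, we arrange that $|d\chi_a|\leq C(n)2^l$ and $|\Delta\chi_a|\leq C(n)4^l$. Let $\{\kappa_l\}$ be a partition of unity on $(0,1)$, with $\kappa_l$ supported in $(2^{-l-1},2^{1-l})$ and $|\kappa_l'|\leq C2^l$. For an index $a$ of level $l$ we set
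\[
t_a=2^{-l},\qquad\varphi_a(x,t)=\kappa_l(t)\chi_a(x).
\]
The $\varphi_a$ of all levels together form a partition of unity on $M\times(0,1)$. We call $\sigma=(a_0,\dots,a_k)$ a $k$-simplex if the supports of the $\varphi_{a_j}$ have a common point, and we put $w_\sigma=\varphi_{a_0}d\varphi_{a_1}\wedge\cdots\wedge d\varphi_{a_k}$.

\begin{thm}\label{homotopy}
There is a $t_0>0$ such that for $t<t_0$ there are linear operators $S_t$, defined on $L^2$ forms with compact support in $B_p(R)$, with $\|S_t\|\leq C$, $dS_t=S_td$, and
\begin{equation}\label{hf}
|(u-S_tu,w)|\leq Ct\,\big(\|u\|\,\|d^*w\|+\|du\|\,\|w\|\big)
\end{equation}
for $u\in\Dom d$ and $w\in\Dom d^*$. On $k$-forms,
\begin{equation}\label{fin}
S_tu=\sum_{\dim\sigma=k}\ell_\sigma(u)\,w_\sigma|_{M\times\{t\}}.
\end{equation}
The sum has at most $C(t)$ terms, $|\ell_\sigma(u)|\leq C(t)\|u\|$, and the simplicial cochain $\ell(du)$ is, up to sign, the coboundary of $\ell(u)$.
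\end{thm}

\begin{proof}
We use the indices with $x_a\in B_p(R+2)$ and $t_a$ sufficiently small. By induction on $k\leq n$, we attach to each $k$-simplex $\sigma$ an $(n-k)$-cochain $c_\sigma$, which is $A_k$-controlled at $(x_{a_0},t_{a_0})$. For $k=0$ we take the cocycle of Lemma \ref{cochain}(2). For $k\geq1$, the alternating sum $c_{\partial\sigma}$ over the faces of $\sigma$ is a $CA_{k-1}$-controlled cocycle, with integral zero if $k=1$. Lemma \ref{cochain}(1) gives $c_\sigma$ with $\delta c_\sigma=c_{\partial\sigma}$. For $k=n+1$ it gives $c_{\partial\sigma}=0$.

Let $\theta>0$ be a small constant, put $\psi_b(y,t)=\varphi_b(y,\theta t)$, and define the Whitney form
\[
W(c)=\sum c(x_{b_0},\dots,x_{b_j})\,\psi_{b_0}d\psi_{b_1}\wedge\cdots\wedge d\psi_{b_j}.
\]
We choose $\theta$ so that each $W(c_\sigma)$ is defined for $t\leq2t_{a_0}$. Since $\sum\psi_b=1$, we have $dW(c)=W(\delta c)$. As usual for Whitney forms, $\int_{M\times\{t\}}W(c)=\int c$ for an $n$-cocycle $c$. On $B_p(R+1)\times M\times(0,t_0)$, with coordinates $(x,y,t)$, consider the $n$-form
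\[
K=\sum_{k=0}^n(-1)^{k(k-1)/2}K_k,\qquad K_k=\sum_{\dim\sigma=k}w_\sigma(x,t)\wedge W(c_\sigma)(y,t).
\]
Set $J_k=\sum_{\dim\sigma=k}w_\sigma\wedge W(c_{\partial\sigma})$, so that $J_0=J_{n+1}=0$. From $\sum\varphi_a=1$ we get $dK_k=J_{k+1}+(-1)^kJ_k$, and hence $dK=0$. Moreover, $|K|\leq Ct^{-n}$, $K$ vanishes when $\dist(x,y)>Ct$, and $K$ has integral $1$ over each fiber $\{x\}\times M\times\{t\}$.

For smooth $u$, define $S_t$ and $h_t$ by integration over these fibers:
\[
\int_{y\in M}u(y)\wedge K=S_tu+dt\wedge h_tu.
\]
Fiber integration commutes with $d$, so
\[
dS_t=S_td,\qquad\partial_tS_t=dh_t+h_td.
\]
Balls of radius $Ct$ have volume at most $C't^n$. Schur's test therefore gives $\|S_t\|+\|h_t\|\leq C$. Formula \eqref{fin} holds with $\ell_\sigma(u)=\pm\int_M u\wedge W(c_\sigma)$, and the statement about $\ell(du)$ is Stokes' theorem.

We claim that $S_tu\to u$ weakly as $t\to0$. For functions the convergence is uniform, because $K$ has fiber integral $1$. Suppose the claim holds for $u$. The bounds on $K$ give $S_t(f\,du)=f\,dS_tu+O(t)$ for smooth $f$, so the claim holds for $f\,du$. It follows in all degrees by induction. Consequently
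\[
(u-S_tu,w)=-\int_0^t\big[(h_su,d^*w)+(h_sdu,w)\big]\,ds.
\]
This proves \eqref{hf} for smooth $u$, and the general case follows by density.
\end{proof}

\begin{corl}\label{gap}
On a closed $n$-manifold with $\sec\geq-1$, volume at least $v$ and diameter at most $D$, every positive eigenvalue of the Hodge Laplacian is at least $c(n,v,D)>0$.
\end{corl}

\begin{proof}
Take $R=D+1$ and $t=t_0/2$. Every positive eigenvalue has an exact eigenform $u$ in some degree. Then $\ell(u)$ is a coboundary on a complex of bounded size, so it has a primitive of size at most $C\|u\|$. Hence $S_tu=d\eta$ with $\|\eta\|\leq C\|u\|$. Now \eqref{hf} with $w=u$ gives $\|u\|^2\leq C\|u\|\,\|d^*u\|$.
\end{proof}

\section{Continuity of the Spectrum}\label{S4}

Let $(M_i^n,p_i)$ be complete manifolds with $\sec\geq-1$ and $\Vol B_{p_i}(1)\geq v$, converging to $Z$ in the pointed Gromov--Hausdorff sense. Then $\dim Z=n$, and the volume measures converge to the Hausdorff measure. We pass to subsequences without comment. A sequence of forms has \emph{bounded support} if it is supported in $B_{p_i}(R)$ for a fixed $R$.

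Call a sequence $f_i\in C_c^\infty(M_i)$ \emph{admissible} if it has bounded support, is uniformly Lipschitz, converges uniformly to some $f$ on $Z$, and has $\|\Delta f_i\|_{L^2}$ bounded. By the Bochner formula, $\|\Hess f_i\|_{L^2}$ is then bounded. Products of admissible sequences are admissible. The functions $\chi_a$ of a fixed level, centered at bounded distance from $p_i$, give admissible sequences. Summing those of level $0$, we get admissible cut-off functions $\rho_i^R$, equal to $1$ on $B_{p_i}(R)$, with $|d\rho_i^R|\leq C(n)$.

We use two facts about convergence under a lower Ricci bound \cite{Ho,AH}. First, if $f_i,g_i$ are admissible, then $\langle df_i,dg_i\rangle\to\langle df,dg\rangle$ strongly in every $L^q$, $q<\infty$. In particular, integrals of products of such functions converge. Second, the heat flows of $L^2$ convergent functions converge.

A \emph{test sequence} $\tau_i$ is a finite sum of forms \eqref{lip} built from admissible sequences. Its limit $\tau$ is the corresponding sum on $Z$. By the first fact, $(\tau_i,\tau_i')\to(\tau,\tau')$ for any two test sequences. Also $d\tau_i$ is a test sequence, and $\|d^*\tau_i\|$ is bounded, by the Hessian bound.

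Every compactly supported Lipschitz $f$ on $Z$ is a uniform limit of uniformly Lipschitz $f_i$ with bounded support. For $s>0$ and large $R$, the sequence $\rho_i^Re^{-s\Delta}f_i$ is admissible, by the Bakry--\'Emery gradient estimate. Its limit $\rho^Re^{-s\Delta}f$ tends to $f$ in $W^{1,2}$ as $s\to0$, with bounded Lipschitz constant. So the limits of test sequences approximate all forms \eqref{lip} in the graph norm of $d$. Finally,
\[
|(d\tau,\tau')|=\lim|(\tau_i,d^*\tau_i')|\leq C(\tau')\|\tau\|,
\]
which shows that $d$ is well defined and closable on $Z$.

As in \cite{KS}, we write $u_i\rightharpoonup u$ if $\|u_i\|$ is bounded and $(u_i,\tau_i)\to(u,\tau)$ for all test sequences. We write $u_i\to u$ if in addition $\|u_i\|\to\|u\|$. Bounded sequences subconverge weakly, and norms are weakly lower semicontinuous. The inner product of a weakly and a strongly convergent sequence converges.

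\begin{lem}\label{weak}
Assume that $u_i\rightharpoonup u$.
\begin{enumerate}
\item If $\|d^*u_i\|$ is bounded, then $u\in\Dom d^*$ and $d^*u_i\rightharpoonup d^*u$.
\item If $\|du_i\|$ is bounded, then $u\in\Dom d$ and $du_i\rightharpoonup du$.
\item If $Q(u_i)$ is bounded and $u_i$ has bounded support, then $u_i\to u$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from $(d^*u_i,\tau_i)=(u_i,d\tau_i)$, since the limits $\tau$ form a core for $d$.

For (2), let $du_i\rightharpoonup w$, and assume first that $u_i$ has bounded support. Let $t$ run through a sequence tending to $0$. By \eqref{fin} and a diagonal argument, for each $t$ the forms $S_tu_i$ are a test sequence. Its limit $\tau^t$ satisfies $\|\tau^t\|+\|d\tau^t\|\leq C$. We apply \eqref{hf} to $u_i$ and to $du_i$, paired with a test sequence $\tau'_i$, and obtain
\[
|(u-\tau^t,\tau')|+|(w-d\tau^t,\tau')|\leq C(\tau')\,t.
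\]
Thus $\tau^t\rightharpoonup u$ and $d\tau^t\rightharpoonup w$ on $Z$. The graph of $d$ is weakly closed, so $du=w$. In general, we apply this case to $\rho_i^Ru_i$. It shows that $\rho^Ru\in\Dom d$, and that $d(\rho^Ru)$ is bounded and tends weakly to $w$ as $R\to\infty$. Again $du=w$.

For (3), \eqref{hf} gives $\|u_i\|^2\leq|(S_tu_i,u_i)|+Ct$. Hence $\limsup\|u_i\|^2\leq|(\tau^t,u)|+Ct$, and the right side tends to $\|u\|^2$ as $t\to0$.
\end{proof}

\begin{thm}\label{conv}
If $w_i\to w$, then $(\Delta+1)^{-1}w_i\to(\Delta+1)^{-1}w$. If $Z$ is compact, its spectrum is discrete, and for all $j$ and $k$ the $j$-th eigenvalue on $k$-forms of $M_i$ converges to that of $Z$.
\end{thm}

\begin{proof}
Let $G=(\Delta+1)^{-1}$. Suppose only that $w_i\rightharpoonup w$, and put $u_i=Gw_i$. Then $u_i$, $du_i$, $d^*u_i$, $d^*du_i$ and $dd^*u_i$ are bounded. Using parts (1) and (2) of Lemma \ref{weak} twice each, we see that every weak limit $u$ solves $(\Delta+1)u=w$. Hence $Gw_i\rightharpoonup Gw$, and so also $G^2w_i\rightharpoonup G^2w$. If $w_i\to w$, it follows that
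\[
\|Gw_i\|^2=(w_i,G^2w_i)\to(w,G^2w)=\|Gw\|^2.
\]
For compact $Z$, this and Lemma \ref{weak}(3) give compact convergence in the sense of \cite{KS}, which implies the last statement.
\end{proof}

\section{Computation of the Spectrum}\label{S5}

In this section $M^n$ is complete and noncompact with $\sec\geq0$, and $r$ is the distance to a fixed point $o$. A \emph{limit at infinity} is a pointed limit of $(M,p_i)$ with $r(p_i)\to\infty$. We begin with a well known consequence of Toponogov's theorem.

\begin{lem}\label{split}
Every limit at infinity splits as $\R\times Y$, in such a way that $r-r(p_i)$ subconverges to the coordinate $b$ on $\R$.
\end{lem}

\begin{proof}
The segments from $o$ to $p_i$ subconverge to a ray $\gamma$. Let $q_i=\gamma(2r(p_i))$. Hinge comparison gives $\dist(p_i,q_i)\leq(1+o(1))\,r(p_i)$, so the comparison angle of the triangle $op_iq_i$ at $p_i$ tends to $\pi$. By the monotonicity of comparison angles, the segments $p_io$ and $p_iq_i$ converge to a line, along which the limit of $r-r(p_i)$ is the arclength parameter. This line splits off. A $1$-Lipschitz function on $\R\times Y$ which equals $b$ on one line $\R\times\{y\}$ equals $b$ everywhere.
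\end{proof}

Unit balls in $M$ may have arbitrarily small volume \cite{CK}. They cannot, however, all collapse at infinity.

\begin{lem}\label{thick}
$M$ has an $n$-dimensional limit at infinity.
\end{lem}

\begin{proof}
Let $f$ be the $1$-Lipschitz convex exhaustion function of \cite{CG}, and let $\Phi_t$ be the gradient flow of $-f$ (see \cite{Pt}). Each $\Phi_t$ is $1$-Lipschitz and moves points by at most $t$, so it is properly homotopic to the identity. A convex exhaustion grows linearly, so the gradient of $-f$ has length at least some $c>0$ on some set $\{f\geq a\}$. Fix a closed coordinate ball $B$ in that set. The compact set $E_t=\Phi_t^{-1}(B)$ then lies in $\{f\geq a+c^2t\}$.

Suppose that $\Vol B_x(1)\to0$ as $x\to\infty$. We use the following theorem \cite{Pa}: if all $\eps$-balls of a compact metric space have $n$-dimensional Hausdorff content at most $c_n\eps^n$, then the space maps continuously to an $(n-1)$-dimensional polyhedron with fibers of diameter at most $\eps$. For any $\eps$ this applies to $E_t$ when $t$ is large. Then $E_t$ has a finite open cover of multiplicity at most $n$ by sets of diameter at most $2\eps$. A subordinate partition of unity gives a map $E_t\to B$ which is $C\eps$-close to $\Phi_t$, with image in finitely many $(n-1)$-simplices. We interpolate linearly between this map and $\Phi_t$ near $\Phi_t^{-1}(\partial B)$. For small $\eps$, the result is a self-map of $M$ which is properly homotopic to the identity and omits a point near the center of $B$. This is impossible, since its degree modulo $2$ is $1$.
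\end{proof}

\begin{prop}\label{contains}
If $Z$ is an $n$-dimensional limit at infinity, then
\[
\ess(k,M)\supset\sigma(k,Z)=[\lambda_o(k,Z),\infty).
\]
\end{prop}

\begin{proof}
The equality follows from Lemmas \ref{product} and \ref{split}. Let $\lambda\in\sigma(k,Z)$ and $\eps>0$. There is a test sequence $\tau_i$ whose limit has norm $1$ and satisfies $\|(\Delta+1)^{-1}\tau-(\lambda+1)^{-1}\tau\|<\eps$. By Theorem \ref{conv}, the $\tau_i$ eventually satisfy the same inequality on $M$. Their norms tend to $1$ and their supports leave every compact set. Weyl's criterion gives $\lambda\in\ess(k,M)$.
\end{proof}

Together with Lemma \ref{thick}, this proves the first assertion of Theorem \ref{main1}. In particular, $\alpha=\inf\ess(k,M)$ is finite. The next three propositions treat the three cases of the theorem.

\begin{prop}
If $M$ is noncollapsed, then $\ess(k,M)=[\alpha,\infty)$. Moreover, $\alpha$ is the infimum of $\lambda_o(k,Z)$ over all limits at infinity $Z$.
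\end{prop}

\begin{proof}
All limits are $n$-dimensional. By Proposition \ref{contains}, it suffices to find, for each $\eps>0$, a limit with $\lambda_o(k,Z)\leq\alpha+2\eps$. We localize as in \cite[Section 2]{CL2}. Outside any compact set there is a compactly supported $u\neq0$ with $Q(u)\leq(\alpha+\eps)\|u\|^2$. By volume doubling, for $R$ large there are functions $\rho_j$, supported in balls of radius $R$, with $\sum\rho_j^2=1$ and $\sum|d\rho_j|^2\leq\eps$. Then
\[
\sum_jQ(\rho_ju)=Q(u)+\int_M\sum_j|d\rho_j|^2|u|^2\leq(\alpha+2\eps)\sum_j\|\rho_ju\|^2.
\]
Hence there are $p_i\to\infty$ and forms $u_i$ of norm $1$, supported in $B_{p_i}(R)$, with $Q(u_i)\leq\alpha+2\eps$. By Lemma \ref{weak} they subconverge to a form of norm $1$ on a limit $Z$, which satisfies the same bound.
\end{proof}

\begin{prop}
If the curvature operator of $M$ is bounded below, then $\ess(k,M)=[\alpha,\infty)$.
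\end{prop}

\begin{proof}
Let $\beta=e^{-\Delta}r$. Since $\Ric\geq0$, we have $|d\beta|\leq1$. The Gaussian bounds on the time derivatives of the heat kernel show that the first two $s$-derivatives of $e^{-s\Delta}r$ are bounded on $M$, uniformly for $s\in[1/2,2]$. In particular $\Delta\beta$ is bounded. Put
\[
h=|\Hess\beta|+1-|d\beta|^2.
\]

We claim that the average of $h^2$ over $B_x(1)$ tends to $0$ as $x\to\infty$. Let $p_i\to\infty$. After normalizing the measures, a subsequence converges to $\R\times Y$ with a product measure, and the heat flows converge \cite{AH}. By Lemma \ref{split} and the Gaussian bounds, $e^{-s\Delta}r-r(p_i)\to b$ locally uniformly for every $s$. The bound on the second $s$-derivative then gives $\Delta\beta\to0$ on $B_{p_i}(2)$. By the lower semicontinuity of energy, the average of $1-|d\beta|^2$ over $B_{p_i}(2)$ tends to $0$. For a cut-off function $\rho$ as in \cite{CC}, the Bochner formula gives
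\[
\int\rho|\Hess\beta|^2\leq\int\Big(\tfrac12|\Delta\rho|\,(1-|d\beta|^2)+\rho(\Delta\beta)^2+|d\rho|\,|\Delta\beta|\Big),
\]
and the claim follows.

By hypothesis, the Weitzenb\"ock tensor is at least $-K$ in all degrees, for some $K\geq0$. Hence $\|\nabla u\|^2\leq Q(u)+K\|u\|^2$ and, by Kato's inequality, $|e^{-\Delta}u|^2\leq e^{2K}e^{-\Delta}|u|^2$. For a measurable set $E$ we get
\[
\|1_Eh\,e^{-\Delta}u\|^2\leq e^{2K}\sup_M e^{-\Delta}(1_Eh^2)\,\|u\|^2.
\]
By the claim and the Gaussian bounds, the supremum is arbitrarily small when $E$ is the complement of a large ball. With Rellich's theorem, this shows that $he^{-\Delta}$ is a compact operator on forms.

Let $X=\nabla\beta$ and $P=-\I(\nabla_X+\frac12\operatorname{div}X)$. The operator $P$ is symmetric and bounded from $\Dom Q$ to $L^2$, and
\begin{equation}\label{conj}
e^{-\I\xi\beta}\Delta e^{\I\xi\beta}=\Delta+2\xi P+\xi^2|d\beta|^2.
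\end{equation}
The Lie derivative is $L_X=\I P+A$, where $A$ is a symmetric endomorphism with $|A|\leq Ch$. Now $L_X$ commutes with $d$, and $L_X^*=-\I P+A$ commutes with $d^*$. With $D=d+d^*$ and $D'=d^*-d$, we obtain $\I[D,P]=[D',A]$, and therefore
\begin{equation}\label{comm}
\I[\Delta,P]=DD'A-DAD'+D'AD-AD'D.
\end{equation}

Choose orthonormal $k$-forms $u_j$ with spectral support in $[\alpha-1/j,\alpha+1/j]$. Each of $u_j$, $Du_j$, $D'u_j$ and $D'Du_j$ is $e^{-\Delta}$ applied to a weakly null sequence, so its product with $h$ tends to $0$ in $L^2$. Let $v_j=Pu_j$. By \eqref{comm},
\[
|(v_j,(\Delta-\alpha)\phi)|\leq o(1)\,\|(\Delta+1)\phi\|
\]
for all smooth compactly supported $\phi$. These form a core for $\Delta$, so $(\Delta-\alpha)(\Delta+1)^{-1}v_j\to0$. Hence $v_j=v_j'+o(1)$ in $L^2$, where the spectral supports of the $v_j'$ shrink to $\{\alpha\}$.

The forms $w_j=u_j\pm v_j'$ are weakly null, and $Q(w_j)-\alpha\|w_j\|^2\to0$. The forms $e^{\I\xi\beta}w_j$ are weakly null as well. By the definition of $\alpha$ and \eqref{conj},
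\[
0\leq\liminf\big(Q(e^{\I\xi\beta}w_j)-\alpha\|w_j\|^2\big)\leq\liminf2\xi(Pw_j,w_j)+C\xi^2
\]
for every real $\xi$. This forces $(Pw_j,w_j)\to0$. Subtracting the two choices of sign gives $\operatorname{Re}(Pu_j,v_j')\to0$, that is, $Pu_j\to0$. Now \eqref{conj} shows that $e^{\I\xi\beta}u_j$ is a Weyl sequence for $\alpha+\xi^2$.
\end{proof}

\begin{prop}
If $\inf_x\Vol B_x(1)=0$, then $\ess(k,M)=[0,\infty)$ for $k\leq2$.
\end{prop}

\begin{proof}
Let $\Vol B_{p_i}(1)\to0$, with limit $\R\times Y$. The manifold $M$ has one end, since otherwise it would be a cylinder over a compact manifold. By Lemma \ref{split}, $r$ has no critical points outside a compact set. Hence the annuli $\{|r-r(p_i)|<2\}$ are connected for large $i$. Their volume is at least $\Vol B_o(1)$, by volume comparison along the segments joining $B_o(1)$ to a point that tends to infinity. If $Y$ were compact, Lemma \ref{split} would confine these connected sets to $B_{p_i}(C)$, and volume doubling would contradict the choice of $p_i$. So $Y$ contains a ray. Moving along it, we find $p_i'\to\infty$ whose limit splits off $\R^2$.

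We now use test forms of the kind used in \cite{CL2}. Fix $R$. By \cite{CC}, there are harmonic functions $b_1,b_2$ on $B_{p_i'}(2R)$ with bounded gradients, for which the averages of $|\Hess b_j|^2$ and $|\langle db_j,db_l\rangle-\delta_{jl}|$ tend to $0$ as $i\to\infty$. Let $\rho$ be a cut-off function supported in this ball, equal to $1$ on $B_{p_i'}(R)$, with $|d\rho|\leq2/R$. For $\eta=1$ or $\eta=db_2$, the form
\[
u=\rho\,e^{\I\xi b_1}(\eta+\I\,db_1\wedge\eta)
\]
satisfies $\|(d+d^*-\xi)u\|\leq(C/R+o(1))\|u\|$. Hence $(\Delta+1)^{-1}(\Delta-\xi^2)u$ obeys a bound of the same form. This operator preserves degrees, and each of the two components of $u$ carries asymptotically half of $\|u\|^2$. Letting $i\to\infty$ and then $R\to\infty$, we get $\xi^2\in\ess(k,M)$ for $k=0,1,2$.
\end{proof}

This completes the proof of Theorem \ref{main1}.

\section{A Spectral Gap in Positive Ricci Curvature}\label{S6}

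Let $n\geq4$. We use three known results. Principal curvatures of a boundary are taken so that they are positive for a Euclidean ball.

\smallskip
\noindent\emph{Cores} \cite[Theorem B]{Re}. For $2\leq k\leq n-2$, the complement of an open ball in $S^k\times S^{n-k}$ has a metric with $\Ric>0$ whose boundary is a unit round sphere with positive principal curvatures. (This extends work of Perelman and Burdick.)

\smallskip
\noindent\emph{Necks} (\cite{Pe}; see also \cite{Bu}). Let $g=dx^2+B(x)^2g_{S^{n-2}}$, $0\leq x\leq\pi R$, be a smooth metric on $S^{n-1}$ with $\sec>1$. Suppose that $0<\rho<R$ and $(\max B)^{n-2}<\rho^{n-1}$. Then $S^{n-1}\times[0,1]$ has a metric with $\Ric>0$ and the following boundary. One component is isometric to $g$ and has principal curvatures at least $1$. The other is round of radius $\rho/\lambda$ and has principal curvatures $-\lambda$, for some $\lambda>0$.

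\smallskip
\noindent\emph{Gluing} (\cite{Pe}; see also \cite[Section 2]{RW}). Glue two manifolds with $\Ric>0$ along isometric compact boundaries, and suppose that the sum of the second fundamental forms is positive definite. Then the metric can be smoothed with $\Ric>0$, by an arbitrarily $C^0$-small change in an arbitrarily small neighborhood of the seam.

\smallskip
Fix $\rho\in(0,1/2)$ smaller than all principal curvatures of the finitely many cores, and fix $A$ with $(3/A)^{n-2}<\rho^{n-1}$. For $(t,z,w)\in\R\times\R\times\R^{n-1}$ let
\[
F=3e^{-t}+z^2+|w|^2+\sqrt{A^2|w|^2+e^{-2t}\sin^2t},\qquad X=\{F=1\}.
\]
The hypersurface $X$ is smooth except at the points where $w=0$ and $t\in\{\pi,2\pi,\dots\}$. We enumerate these points as $q_1,q_2,\dots$.

\begin{lem}\label{hyp}
$X$ has positive sectional curvature away from the $q_j$. It is bi-Lipschitz to a smooth metric on $\R^n$ with end $[0,\infty)\times S^{n-1}$.
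\end{lem}

\begin{proof}
The square root is the Euclidean norm of $(Aw,e^{-t}\sin t)$, and $|(e^{-t}\sin t)''|\leq2e^{-t}$. Hence
\[
\Hess F\geq e^{-t}dt^2+2dz^2+2|dw|^2
\]
wherever $F$ is smooth. So $F$ is convex, and the first statement follows from the Gauss equation. For $t\geq3$ we have $F(t,0,0)<1/2$, and $F$ is uniformly Lipschitz near $X$. Therefore $X\cap\{t\geq3\}$ is a radial graph over $[3,\infty)\times S^{n-1}$, whose radius is Lipschitz and bounded between positive constants. Radial projection from $(3,0,0)$ is a bi-Lipschitz map from the remaining compact cap to a hemisphere.
\end{proof}

\begin{lem}\label{attach}
Fix $q=q_j$ and one of the cores. For all small $\eps$, the set $X\cap\{|x-q|<\eps\}$ can be replaced by a neck and a copy of this core, keeping $\Ric>0$ and leaving the metric unchanged where $|x-q|\geq2\eps$. For fixed $\Lambda>2$, the region enclosed by $X\cap\{|x-q|=\Lambda\eps\}$, scaled by $\eps^{-1}$, is bi-Lipschitz to a fixed compact manifold with boundary, uniformly as $\eps\to0$.
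\end{lem}

\begin{proof}
Write $q=(t_0,z_0,0)$ and $a=e^{-t_0}$, so that $a<0.044$ and $0.93<|z_0|<1$. Away from the origin, $\eps^{-1}(X-q)$ converges smoothly to the cone
\[
\big\{(s,\zeta,w):\ 3as-2z_0\zeta=\sqrt{A^2|w|^2+a^2s^2}\,\big\}.
\]
This is a linear image of a round cone. Its link $\Sigma\subset S^n$ is therefore strictly convex, and has $\sec>1$. The link is $O(n-1)$-invariant, with warping function $B=|w|<2.1/A$. At its two poles $s$ has opposite signs and $|\zeta|<|s|/10$, so they are more than $\pi/2$ apart. Choose $\kappa\in(1,1.1)$ such that the dilated sphere $\kappa\Sigma$ still has $\sec>1$. Then $\kappa\Sigma$ and $\rho$ satisfy the hypotheses for a neck.

Scale the core so that its boundary has radius $\rho/\lambda$. Its principal curvatures then exceed $\lambda$, so it can be glued to the neck. We obtain a fixed manifold $N$ with $\Ric>0$, whose boundary is $\kappa\Sigma$ and has principal curvatures at least $1$.

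After scaling by $\kappa/\eps$, the boundary of $X\cap\{|x-q|\geq\eps\}$ converges smoothly to $\kappa\Sigma$, and its principal curvatures tend to $-1/\kappa>-1$. A perturbation of the metric of $N$, tending to zero in $C^2$, makes the two boundaries isometric. For small $\eps$ the gluing theorem applies. All the changes are $C^0$-small, which gives the last statement.
\end{proof}

We perform this surgery at every $q_j$, at a scale $\eps_j$ to be chosen, using each core infinitely often. Call the resulting manifold $M$.

By Lemma \ref{hyp}, the $q_j$ have disjoint neighborhoods with uniformly bi-Lipschitz charts onto the Euclidean unit ball. Let $U_j(r)\subset X$ be the coordinate ball of radius $r$ about $q_j$. The $j$-th surgery takes place inside $U_j(r_j)$, where $r_j$ is a fixed multiple of $\eps_j$. For $r\geq r_j$, let $M_j(r)\subset M$ be the region that replaces $U_j(r)$.

On a compact manifold with boundary, $d$ has closed range in $L^2$. By Lemma \ref{attach} and scaling, every exact form $\omega$ on $M_j(1)$ therefore has a primitive $\theta_j$ on $M_j(4r_j)$ with
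\begin{equation}\label{loc}
\|\theta_j\|_{L^2(M_j(4r_j))}\leq C_j\,r_j\,\|\omega\|_{L^2(M_j(1))},
\end{equation}
where $C_j\geq1$ is independent of the small number $\eps_j$. We choose $\eps_j$ so that
\begin{equation}\label{choice}
r_j<1/10,\qquad C_j\,r_j^{1/2}\leq1,
\end{equation}
and so that the inserted piece has diameter and volume at most $2^{-j}$. Then $M$ is complete and orientable, and has $\Ric>0$. By Lemma \ref{hyp} it is noncollapsed and has linear volume growth.

\begin{prop}\label{range}
For $2\leq m\leq n-1$, the operator $d$ from $(m-1)$-forms to $m$-forms on $M$ has closed range in $L^2$.
\end{prop}

\begin{proof}
The statement holds on $X$. Indeed, it is a bi-Lipschitz invariant. On a manifold with end $[0,\infty)\times S^{n-1}$, the essential spectrum in each degree $2\leq k\leq n-2$ is bounded away from $0$, because $S^{n-1}$ has no harmonic forms of degree $k-1$ or $k$. This gives closed range for $m=k$ and $m=k+1$.

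Let $\omega$ be the differential of a smooth compactly supported $(m-1)$-form on $M$. Since $M$ is complete, it suffices to find a primitive of $\omega$ with norm at most $C\|\omega\|$. Below, $C$ is independent of $j$ and $\omega$. We will use the Poincar\'e lemma of \cite{IL}: for $q=2n/(n+1)$, a closed $L^q$ form $\eta$ of positive degree on the unit ball has a primitive with $L^2$ norm at most $C\|\eta\|_{L^q}$.

Let $\chi_j$ be equal to $1$ on $M_j(3r_j)$ and supported in $M_j(4r_j)$, with $|d\chi_j|\leq C/r_j$. With $\theta_j$ as in \eqref{loc}, set
\[
\omega'=\omega-\sum_jd(\chi_j\theta_j).
\]
This form vanishes on every $M_j(3r_j)$, so we may regard it as a closed compactly supported form on $X$. It lies in the range of $d$ on $X$, since $H^m_c(\R^n)=0$. Its $L^2$ norm on $U_j(4r_j)$ is at most $CC_j\|\omega\|_{L^2(M_j(1))}$. Since $1/q-1/2=1/(2n)$, H\"older's inequality and \eqref{choice} give
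\[
\|\omega'\|_{L^q(U_j(1))}\leq C(1+C_jr_j^{1/2})\|\omega\|_{L^2(M_j(1))}\leq2C\|\omega\|_{L^2(M_j(1))}.
\]
So $\omega'=d\theta_j'$ on $U_j(1)$, with $\|\theta_j'\|\leq C\|\omega\|_{L^2(M_j(1))}$. Let $\psi_j$ be equal to $1$ on $U_j(1/2)$ and supported in $U_j(1)$, with $|d\psi_j|\leq C$. The form
\[
\omega'-\sum_jd(\psi_j\theta_j')=\Big(1-\sum_j\psi_j\Big)\omega-\sum_jd\psi_j\wedge\theta_j'
\]
lies in the range of $d$ on $X$, and has norm at most $C\|\omega\|$. Since that range is closed, we conclude that $\omega'=d\gamma$ on $X$ with $\|\gamma\|\leq C\|\omega\|$.

It remains to return to $M$. On $U_j(3r_j)$ the form $\gamma$ is closed, and it has degree $m-1\geq1$. By scaling the Poincar\'e lemma, $\gamma=d\gamma_j$ there, with $\|\gamma_j\|\leq Cr_j\|\gamma\|_{L^2(U_j(3r_j))}$. Let $\chi_j'$ be equal to $1$ on $U_j(2r_j)$ and supported in $U_j(3r_j)$, with $|d\chi_j'|\leq C/r_j$. Then $\gamma'=\gamma-\sum_jd(\chi_j'\gamma_j)$ has norm at most $C\|\gamma\|$ and vanishes on every $U_j(2r_j)$. It therefore defines a form on $M$ with $d\gamma'=\omega'$. By \eqref{loc} and \eqref{choice}, $\gamma'+\sum_j\chi_j\theta_j$ is the required primitive of $\omega$.
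\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $2\leq k\leq n-2$. Proposition \ref{range}, for $m=k$ and $m=k+1$, shows that $\Delta$ has closed range on $k$-forms. Hence
\[
\sigma(k,M)\subset\{0\}\cup[c,\infty)\qquad\text{for some }c>0.
\]

Each copy of the core of $S^k\times S^{n-k}$ supports closed forms $\mu_l$ and $\nu_l$, of degrees $k$ and $n-k$, with $\int\mu_l\wedge\nu_l=1$. The functional $u\mapsto\int u\wedge\nu_l$ vanishes on the closure of the range of $d$, and on $\mu_{l'}$ for $l'\neq l$. So the harmonic projections of the $\mu_l$ are linearly independent. There are infinitely many of them, and therefore $0\in\ess(k,M)$.

Finally, on $\{w\neq0\}$ the translates of $X$ in the $t$ direction converge smoothly to a cylinder. Transplanting one nonzero exact form with a compactly supported primitive, we obtain infinitely many exact $k$-forms on $M$ with disjoint supports, norm $1$, and bounded $Q$. They are orthogonal to $\ker\Delta$. By the min-max principle, $\ess(k,M)$ meets $[c,\infty)$.
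\end{proof}

\end{document}
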